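# Exponential multiplicities in length spectra in every arithmetic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belolipetsky, Cosac, Dória and Teixeira Paula proved that mean length multiplicities grow exponentially on semi-arithmetic surfaces of arithmetic dimension at most two with a modular embedding. For every $r\ge2$ and $\varepsilon>0$, we construct closed semi-arithmetic surfaces of arithmetic dimension $r$ whose mean multiplicity is at least $e^{(1/2-\varepsilon)\ell}$ for large $\ell$. We also prove exponential growth whenever the Lyapunov exponents of the nontrivial Galois conjugates have sum less than one. This contains their theorem and applies to explicit triangle groups of arithmetic dimensions 3, 4, 5 and 6. Finally, we prove exponential growth for the non-arithmetic tetrahedral group studied by Aurich and Marklof.

## 1. Introduction

Let $\Gamma$ be a lattice in $\mathrm{PSL}_2(\mathbb R)$ or $\mathrm{PSL}_2(\mathbb C)$. Let $N(\ell)$ count the primitive closed geodesics of length at most $\ell$, and let $N'(\ell)$ count the distinct lengths at most $\ell$. Put
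$$\mu(\Gamma)=\liminf_{\ell\to\infty}\frac1\ell\log\frac{N(\ell)}{N'(\ell)}.$$
We say that $\Gamma$ has *exponential growth of mean multiplicities* (EGMM) if $\mu(\Gamma)>0$. The ratio $N/N'$ is the quantity estimated in [BCDT]. For Fuchsian lattices, the prime geodesic theorem gives $N(\ell)\sim e^\ell/\ell$.

A Fuchsian lattice is *semi-arithmetic* if its traces are algebraic integers and its invariant trace field $K$ is a totally real number field [SW]. Its *arithmetic dimension* $r$ is the number of real places at which its invariant quaternion algebra $A$ splits. These places give representations $\rho_1=\mathrm{id},\rho_2,\dots,\rho_r$ of $\Gamma^{(2)}=\langle\gamma^2:\gamma\in\Gamma\rangle$ in $\mathrm{PSL}_2(\mathbb R)$. We write $\ell_j(\gamma)$ for the translation length of $\rho_j(\gamma)$, and $\ell(\gamma)=\ell_1(\gamma)$. A *modular embedding* is a family of holomorphic or antiholomorphic $\rho_j$-equivariant maps $F_j:\mathbb H\to\mathbb H$, for $2\le j\le r$.

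### Previous results

- Arithmetic groups ($r=1$) satisfy $\mu\ge1/2$, by Luo–Sarnak [LS] and Bolte [Bol].
- Belolipetsky, Cosac, Dória and Teixeira Paula [BCDT] proved EGMM, with an unspecified exponent, for groups with $r\le2$ and a modular embedding. They asked what happens for $r\ge3$.
- Zuevsky [Z1] treated $r\ge3$ under a pointwise hypothesis on the modular embedding. For cocompact groups it reads $\sup\sum_j|DF_j|^2<1/(2r-2)$. He states that no group is known to satisfy it, and leaves open the case of the triangle group $(2,3,19)$.
- In [Z2], Zuevsky gave two more cocompact examples with $r=2$. He also observed that a strictly contracting equivariant map can replace the modular embedding in [BCDT].

To our knowledge, no group with $r\ge3$ was known to have EGMM, and no non-arithmetic Fuchsian lattice was known to have an exponent close to $1/2$.

### New results

**Theorem A.** *Let $K\subset\mathbb R$ be a totally real number field. Let $A$ be a quaternion division algebra over $K$ that splits at exactly $r\ge2$ real places, including the identity. For every $\varepsilon\in(0,1)$ there are infinitely many pairwise incommensurable, torsion-free, cocompact semi-arithmetic groups $\Gamma$, with invariant trace field $K$ and invariant quaternion algebra $A$, such that:*

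1. *$\sum_{j=2}^r\ell_j(\gamma)\le\varepsilon\,\ell(\gamma)$ for all $\gamma\in\Gamma$;*
2. *distinct traces of absolute value at most $T$ differ by at least $4^{1-[K:\mathbb Q]}\,T^{-\varepsilon}$;*
3. *$N'(\ell)=O(e^{(1+\varepsilon)\ell/2})$, and hence $\mu(\Gamma)\ge(1-\varepsilon)/2$.*

Such an algebra exists whenever $2\le r\le[K:\mathbb Q]$. So EGMM occurs in every arithmetic dimension, with exponents approaching the arithmetic value $1/2$.

Bogachev [Bog] proved that a uniform gap between traces forces arithmeticity. By (2), this fails if a loss of any fixed power $T^\varepsilon$ is allowed. Likewise, bounded clustering and linear growth of the trace set cannot characterize arithmeticity with such a loss.

The second result is a criterion for a given group. Let $\Lambda(\Gamma)$ be the sum of the Lyapunov exponents of $\rho_2,\dots,\rho_r$ over the geodesic flow, normalized so that $\rho_1$ has exponent 1. The precise definition is in §4.

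**Theorem B.** *Let $\Gamma$ be semi-arithmetic, cocompact or not, of any arithmetic dimension.*

1. *If $\Lambda(\Gamma)<1$, then $\Gamma$ has EGMM.*
2. *If $\Gamma$ has a modular embedding, then $\Lambda(\Gamma)=\lambda_2+\dots+\lambda_r$, where $\lambda_j$ is the mean of $|DF_j|^2$ over $\Gamma^{(2)}\backslash\mathbb H$. Each $\lambda_j$ is less than $1$.*

For $r\le2$ this recovers the main theorem of [BCDT]. For $r\ge3$ it replaces the pointwise bound $1/(2r-2)$ of [Z1] by the bound $1$ on the mean.

**Corollary C.** *The following triangle groups have EGMM: $(2,7,\infty)$, $(2,9,\infty)$, $(2,18,\infty)$ and $(2,3,19)$, with $r=3$; $(2,5,11)$, with $r=4$; $(2,9,27)$, with $r=5$; and $(2,18,27)$, with $r=6$.*

The last result was observed numerically by Aurich and Marklof [AM]. A proof is asked for in [BCDT, §5].

**Theorem D.** *The orientation-preserving subgroup of the reflection group of the non-arithmetic compact Coxeter tetrahedron $T_8\subset\mathbb H^3$ has EGMM.*

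### Sources of ideas

Theorem A uses an invariant measure to solve gluing equations. This idea appears in Bowen [Bow] and Kahn–Markovic [KM]. Prescribed trace fields and algebras were realized by Jeon [J], who also reports an announcement of Kahn and Markovic. The point of Theorem A is inequality (1) together with integrality.

The idea of using the typical size of conjugate traces goes back to the physical arguments of Bogomolny and Schmit [BS]. Theorem B(2) is a formula of a type familiar from Teichmüller curves [BM]. The comparison of Hilbert metrics in §6 is in the spirit of [DGK].

## 2. Preliminaries

We use standard facts on quaternion algebras and invariant trace fields from [MR].

Let $\sigma_1=\mathrm{id},\dots,\sigma_n$ be the embeddings of $K$, with $A$ split at the first $r$. Each $\rho_j$ comes from an embedding $A\to M_2(\mathbb R)$. It gives a faithful action of $A^\times/K^\times$ on $\mathbb H$, through $\mathrm{PGL}_2(\mathbb R)=\mathrm{Isom}(\mathbb H)$.

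We let this group act on $\mathbb H$ by $\rho_1$, and on
$$Y=\mathbb H^{r-1}$$
by $(\rho_2,\dots,\rho_r)$. The metric $d_Y$ is the sum of the distances in the factors. For $\gamma\in A$ of norm one and any $y\in Y$,
$$\sum_{j=2}^r\ell_j(\gamma)=\lim_{k\to\infty}\frac{d_Y(y,\gamma^ky)}k,\tag{2.1}$$
$$|\sigma_j(\operatorname{tr}\gamma)|\le2e^{\ell_j(\gamma)/2}\quad(j\le r),\qquad|\sigma_j(\operatorname{tr}\gamma)|\le2\quad(j>r).\tag{2.2}$$

We also use the following *box bound*. The ring of integers $\mathcal O_E$ of a number field $E$ is a lattice in $E\otimes\mathbb R$. Hence a coordinate box with all sides at least $1$ contains $O_E(\text{volume})$ points of $\mathcal O_E$.

## 3. Proof of Theorem A

We tile every horizontal plane $\mathbb H\times\{p\}$ in $\mathbb H\times Y$, equivariantly under an arithmetic lattice. The volume on $Y$ then tells us how to assemble finitely many tiles into a surface with geodesic boundary. The boundary lies on mirrors of reflections in the lattice, so the double of the surface still has its holonomy in the lattice.

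### 3.1. Mirrors

The trace-zero elements of $A$ are dense among those of $A\otimes_{\mathbb Q}\mathbb R$. So there is $u\in A$ of trace zero whose square $u^2\in K$ is positive at $\sigma_1$ and negative at $\sigma_2,\dots,\sigma_r$. Choose $v\in A^\times$ with $uv=-vu$, and scale so that $u^2,v^2\in\mathcal O_K$. Then $u$ normalizes the order
$$\mathcal O=\mathcal O_K+\mathcal O_Ku+\mathcal O_Kv+\mathcal O_Kuv.$$

Since $A$ is a division algebra, the norm-one group $\mathcal O^1$ acts properly and cocompactly on $\mathbb H\times Y$. By strong approximation, its image in $\mathrm{PSL}_2(\mathbb R)^{r-1}$ is dense. The same then holds for its finite-index subgroups.

Let $s$ be the class of $u$ in $A^\times/K^\times$. It is an involution. Choose a torsion-free finite-index subgroup $\Delta_0$ of $\mathcal O^1/\{\pm1\}$ normalized by $s$, using Selberg's lemma and intersecting with the $s$-conjugate. Put $\Delta=\Delta_0\cup s\Delta_0$.

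The element $s$ acts on $\mathbb H$ as a reflection, and on each factor of $Y$ as a half-turn. Thus $\Delta_0$ is the subgroup of $\Delta$ preserving the orientation of $\mathbb H$.

Let $\mathcal R$ be the conjugacy class of $s$ in $\Delta$. Each $t\in\mathcal R$ has fixed set $L_t\times\{q_t\}$, where $L_t\subset\mathbb H$ is a geodesic line and $q_t\in Y$. These fixed sets form a locally finite family. Since the actions on $\mathbb H$ and on $Y$ are faithful, each of $L_t$ and $q_t$ determines $t$.

For $\eta>0$ and $p\in Y$, put
$$\mathcal L_p=\{L_t:\ t\in\mathcal R,\ d_Y(p,q_t)<\eta\}.$$

**Lemma 3.1.** *For every sufficiently small $\eta>0$ there is $R$ such that, for all $p\in Y$, distinct lines of $\mathcal L_p$ are at distance greater than $2$, and every point of $\mathbb H$ is within $R$ of a line of $\mathcal L_p$.*

*Proof.* By cocompactness and local finiteness, there are finitely many $\Delta$-orbits of pairs $t\ne t'$ with $d(L_t,L_{t'})\le2$ and $d_Y(q_t,q_{t'})\le1$. For each pair, $q_t\neq q_{t'}$. The first assertion holds once $2\eta$ is smaller than $1$ and than these finitely many distances $d_Y(q_t,q_{t'})$.

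Fix such an $\eta$. Let $U_R$ be the set of $(x,p)$ such that $d(x,L_t)<R$ and $d_Y(p,q_t)<\eta$ for some $t\in\mathcal R$. These sets are open, $\Delta$-invariant and increasing in $R$. They cover $\mathbb H\times Y$, because the points $q_t$ are dense in $Y$. By cocompactness, one of them is the whole space. ∎

### 3.2. Tiles

**Lemma 3.2.** *Let $\mathcal L$ be a family of lines in $\mathbb H$ at mutual distances greater than $2$, such that every point is within $R$ of one of them. There is a locally finite tiling of $\mathbb H$ by compact polygonal discs, natural under isometries, with the following properties.*

- **(T1)** *The boundary of a tile consists alternately of nondegenerate segments of lines of $\mathcal L$, called mirror sides, and polygonal arcs, called gates. They meet at interior angle $\pi/2$.*
- **(T2)** *Each gate is a gate of exactly two tiles, one on each side of it.*
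- **(T3)** *The inward unit segments perpendicular to the mirror sides of a tile lie in the tile and are pairwise disjoint. Those at the ends of a mirror side run along gates, and the others meet no gate of the tile.*
- **(T4)** *There is $B=B(R)$ such that the tiles meeting a compact set $C$ are determined by the lines passing within $B$ of $C$.*

*Proof.* The family $\mathcal L$ is locally finite. Let $W$ be the closure of a component of its complement. For a boundary line $L$ of $W$, consider the Voronoi cell
$$V_L=\{x\in W:\ d(x,L)\le d(x,L')\text{ for all boundary lines }L'\text{ of }W\}.$$
In the hyperboloid model, $\sinh d(\cdot,L)$ is linear on $W$. Hence $V_L$ is a convex, locally finite polygon.

Each ray perpendicular to $L$ and entering $W$ meets $V_L$ in a segment of length in $(1,R]$. The far endpoint is the only point of this segment with more than one nearest line. Indeed, the closed disc tangent to $L$ and centred at an earlier point lies, apart from its point of tangency, in the interior of the corresponding disc centred at the far endpoint. So $V_L$ is bounded by $L$ and by a polygonal path that projects homeomorphically onto $L$.

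These paths form the Voronoi graph of $W$. Its edges are the geodesic segments shared by two cells, and its vertices lie in at least three cells. An edge stays within $R$ of two lines that are more than $2$ apart. Its length is therefore bounded in terms of $R$.

For an edge between $V_L$ and $V_{L'}$, define its *gate* to be the union of the perpendiculars from its midpoint to $L$ and to $L'$. Distinct gates in $W$ are disjoint. They cut each cell into pentagons, one for each Voronoi vertex on its boundary. Such a pentagon is bounded by two half-edges, two perpendiculars and a segment of $L$.

Define the *tile* of a vertex to be the union of the pentagons at that vertex. They fit together cyclically along the half-edges and form a disc. Properties (T1)–(T3) follow from this description. Edges and tiles have diameter bounded in terms of $R$, and the nearest lines to any point lie within $R$ of it. This gives (T4). ∎

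Fix $\eta$ as in Lemma 3.1, and let $\mathcal T_p$ be the tiling associated with $\mathcal L_p$. Then $\mathcal T_{\delta p}=\delta\mathcal T_p$ for $\delta\in\Delta$.

From now on, a *tile* or *gate* means one that occurs in some $\mathcal T_p$. A tile carries the division of its boundary into gates and mirror sides. For a tile or gate $X$, put
$$E(X)=\{p\in Y:\ X\text{ occurs in }\mathcal T_p\}.$$

**Lemma 3.3.** *The group $\Delta_0$ acts freely, with finitely many orbits, on tiles and on gates. Each $E(X)$ is a bounded Borel set.*

*Proof.* Let $P$ be a tile of $\mathcal T_p$ and let $x\in P$. Move $(x,p)$ by $\Delta_0$ into a fixed compact set $C_1\times C_2$. By local finiteness, the lines of $\mathcal L_p$ passing within $B$ of $C_1$ now belong to a fixed finite set. By (T4), there are finitely many possibilities for $P$. So there are finitely many orbits of tiles, and hence of gates.

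An element preserving $X$ permutes the finitely many endpoints of its gates. It therefore permutes the lines $L_t$ perpendicular to the gates at these points, and hence the corresponding points $q_t$. So it has a finite orbit in $\mathbb H\times Y$. Since $\Delta_0$ acts properly and is torsion-free, the element is trivial.

If $L_t$ is one of these lines, then $E(X)$ lies in the $\eta$-ball about $q_t$. By (T4), membership of $p$ in $E(X)$ depends only on the finite set of lines of $\mathcal L_p$ passing within $B$ of $X$. There are countably many possible finite sets. Each is specified by countably many conditions of the form $d_Y(p,q_t)<\eta$ or $d_Y(p,q_t)\ge\eta$. So $E(X)$ is Borel. ∎

In particular, tiles have finitely many shapes. Comparing areas gives a constant $M=M(\eta)$ with the following property:

> $(*)$ In any family of isometric copies of tiles with disjoint interiors, at most $M(l+1)$ members meet a given geodesic segment of length $l$.

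Put $\theta=\eta/M$.

### 3.3. The gluing equations

For one gate $g$ in each $\Delta_0$-orbit, partition $E(g)$ into finitely many Borel pieces of diameter at most $\theta$. Transport these partitions to all gates by the free action of $\Delta_0$.

A *labelled gate* is a pair $\mathbf g=(g,Z)$, where $Z$ is a piece of $E(g)$. A *labelled tile* $\mathbf P$ is a tile $P$ with a label $Z_g$ on each of its gates $g$, such that
$$E(\mathbf P):=E(P)\cap\bigcap_gZ_g\ne\emptyset.$$

The group $\Delta_0$ acts freely, with finitely many orbits, on labelled tiles and on labelled gates. Let $\mathbf P_1,\dots,\mathbf P_m$ represent the orbits of labelled tiles. Choose $p_i\in E(\mathbf P_i)$, and put $w_i=\operatorname{vol}E(\mathbf P_i)<\infty$. Countably many translates of the sets $E(\mathbf P_i)$ cover $Y$, so some $w_i$ is positive.

Choose a representative $\mathbf g=(g,Z)$ of each orbit of labelled gates, and call its two sides $+$ and $-$. A labelled gate of $\mathbf P_i$ has *type* $(\mathbf g,\pm)$ if some $\delta\in\Delta_0$ carries it to $\mathbf g$ and carries $P_i$ to the $\pm$ side. By freeness, each labelled gate of $\mathbf P_i$ has exactly one type. Let $a_i^\pm(\mathbf g)$ be the number of gates of $\mathbf P_i$ of type $(\mathbf g,\pm)$. Equivalently, it is the number of translates of $\mathbf P_i$ that have $\mathbf g$ as a labelled gate and lie on its $\pm$ side.

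Fix a side of $\mathbf g$. By (T2), each $p\in Z$ lies in $E(\mathbf P)$ for exactly one labelled tile $\mathbf P$ that has $\mathbf g$ as a labelled gate and lies on that side. So these sets $E(\mathbf P)$ partition $Z$. Since $\Delta_0$ preserves volume,
$$\sum_ia_i^+(\mathbf g)\,w_i=\operatorname{vol}Z=\sum_ia_i^-(\mathbf g)\,w_i.$$

Thus the finite homogeneous system with integer coefficients
$$\sum_i\big(a_i^+(\mathbf g)-a_i^-(\mathbf g)\big)\,n_i=0\qquad\text{for every representative }\mathbf g\tag{3.1}$$
has a nonzero nonnegative real solution. Its nonnegative solutions form a rational polyhedral cone. So it has a nonzero solution $(n_i)$ in nonnegative integers.

### 3.4. The surface

Take $n_i$ copies of $\mathbf P_i$ for each $i$. By (3.1), we can pair the gates of type $(\mathbf g,+)$ with those of type $(\mathbf g,-)$.

Suppose that a gate $g$ of a copy of $\mathbf P_i$ is paired with a gate $g'$ of a copy of $\mathbf P_k$. A unique $\delta\in\Delta_0$ carries $g'$ to $g$, and it matches the labels. We glue the two gates by $\delta$. Both $p_i$ and $\delta p_k$ belong to the label of $g$, so
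$$d_Y(p_i,\delta p_k)\le\theta.\tag{3.2}$$

The gates of a tile are pairwise disjoint, so each point is identified with at most one other point. Near $g$, the polygons $P_i$ and $\delta P_k$ lie on opposite sides of $g$. The total angle at each interior point of a gate is therefore $2\pi$. At each endpoint it is $\pi/2+\pi/2$.

The result is a compact oriented hyperbolic surface with geodesic boundary and no cone points. Let $\Sigma$ be a component, and let $S$ be its double. Then $S$ is a closed orientable hyperbolic surface. By (T3), $\partial\Sigma$ has an embedded collar of width $1$. Hence its lifts to $\widetilde S\cong\mathbb H$ are lines at mutual distances at least $2$.

The universal cover is tiled by lifts of the tiles in the two halves of $S$. Each lifted tile $Q$ comes with an index $i(Q)$ and an identification $P_{i(Q)}\to Q$. This identification extends to an isometry $h_Q$ of $\mathbb H$. Normalize $\widetilde S\cong\mathbb H$ so that one $h_Q$ is the identity. Adjacent tiles $Q,Q'$ are related in one of two ways.

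- Across a gate, $h_{Q'}=h_Q\delta$, where $\delta\in\Delta_0$ is the gluing element.
- Across a mirror side, $i(Q')=i(Q)$ and $h_{Q'}=h_Qt$. Here $L_t$ is the line containing that side of $P_{i(Q)}$.

It follows that every $h_Q$ belongs to $\Delta$. Let $\Gamma$ be the deck group of $S$. Since $h_{\gamma Q}=\gamma h_Q$ for $\gamma\in\Gamma$, we have $\Gamma\subset\Delta$. Since $S$ is orientable, $\Gamma\subset\Delta_0$.

### 3.5. The conjugate lengths

Define $y(Q)=h_Qp_{i(Q)}\in Y$. Then $y(\gamma Q)=\gamma y(Q)$. Across a gate, $y$ changes by at most $\theta$, by (3.2). Across a mirror side it changes by
$$d_Y(p_i,tp_i)=2d_Y(p_i,q_t)<2\eta.$$

Fix $\gamma\in\Gamma$ and a tile $Q$. Join an interior point of $Q$ to an interior point of $\gamma^kQ$ by a geodesic segment that avoids all corners of tiles. Its length is $l=k\ell(\gamma)+O(1)$.

The segment gives a chain of adjacent tiles from $Q$ to $\gamma^kQ$. Delete loops, so that no tile is repeated. By $(*)$, the chain has at most $M(l+1)$ steps. At most $l+1$ of them cross mirror sides, since the lifts of $\partial\Sigma$ are at least $2$ apart. Hence
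$$d_Y\big(y(Q),\gamma^ky(Q)\big)\le(M\theta+2\eta)(l+1)=3\eta(l+1).$$
Dividing by $k$ and using (2.1), we get
$$\sum_{j=2}^r\ell_j(\gamma)\le3\eta\,\ell(\gamma)\qquad(\gamma\in\Gamma).\tag{3.3}$$

### 3.6. Conclusion

Take $\eta$ with $3\eta(r-1)\le\varepsilon$. Then (3.3) gives assertion (1).

*The invariants.* All traces of $\Gamma$ lie in $\mathcal O_K$. Suppose that the invariant trace field were a proper subfield of $K$. Then some $\sigma_j$ with $j\ne1$ would fix it. For hyperbolic $\gamma\in\Gamma^{(2)}$ we would have $|\sigma_j(\operatorname{tr}\gamma)|=|\operatorname{tr}\gamma|>2$. This forces $j\le r$ and $\ell_j(\gamma)=\ell(\gamma)$, contradicting (1). So the invariant trace field is $K$. The invariant quaternion algebra is a four-dimensional $K$-subalgebra of $A$, so it equals $A$.

*The traces.* Let $\xi\ne\xi'$ be traces of absolute value at most $T$. Since $e^{\ell(\gamma)/2}\le|\operatorname{tr}\gamma|$, (2.2) and (3.3) bound their conjugates under $\sigma_2,\dots,\sigma_r$ by $2T^{3\eta}$. Therefore
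$$1\le|N_{K/\mathbb Q}(\xi-\xi')|\le|\xi-\xi'|\,4^{n-1}\,T^{3\eta(r-1)}.$$
This proves (2). So there are $O(T^{1+\varepsilon})$ traces of absolute value at most $T$. Taking $T=2\cosh(\ell/2)$ gives (3).

*Infinitely many classes.* Consider the supremum of $\sum_{j\ge2}\ell_j(\gamma)/\ell(\gamma)$ over $\gamma\ne1$. The ratio depends only on the trace of $\gamma$ and is unchanged by taking powers. So the supremum is a commensurability invariant. It is positive, because $\rho_2(\Gamma)\cong\Gamma$ is not solvable and therefore contains a hyperbolic element. It is at most $3\eta$. Letting $\eta\to0$ gives infinitely many classes. ∎

## 4. Proof of Theorem B

### 4.1. The definition of $\Lambda$

Let $\Gamma_0\subset\Gamma^{(2)}$ be torsion-free of finite index, and put $S=\Gamma_0\backslash\mathbb H$.

There is a Lipschitz $\Gamma_0$-equivariant map $F=(F_2,\dots,F_r):\mathbb H\to Y$. Indeed, $\rho_j$ sends parabolic elements to parabolic elements. So on a horodisc over each cusp we can take $F_j$ to be the restriction of an isometry. Since $Y$ is contractible, $F$ extends smoothly and equivariantly over the remaining part, which has compact quotient. Let $L\ge1$ be a Lipschitz constant for $F$.

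Let $\nu$ be the Liouville probability measure on $T^1S$. For a unit vector $v$ with geodesic $c_v$, put
$$D_t(v)=d_Y\big(F(c_v(0)),F(c_v(t))\big),\qquad a(t)=\int_{T^1S}D_t\,d\nu.$$
The function $a$ is subadditive, and we define
$$\Lambda=\lim_{t\to\infty}a(t)/t.$$
The distance between two choices of $F$ is a Lipschitz function on $S$, and hence is integrable. So $\Lambda$ does not depend on $F$, nor on $\Gamma_0$.

We use Green's formula in the following form. If $\bar f(x,t)$ is the mean of a smooth function $f$ on the circle of radius $t$ about $x$, then
$$\bar f(x,t)-f(x)=\int_0^t\frac1{2\pi\sinh\tau}\Big(\int_{B(x,\tau)}\nabla^2f\Big)\,d\tau.\tag{4.1}$$
When $\nabla^2f=1$, the right side equals $2\log\cosh(t/2)$. This number lies in $[t-2,t]$.

### 4.2. Large deviations

**Proposition 4.1.** *Fix $o\in\mathbb H$ and $\alpha>\Lambda$. There is $c>0$ such that*
$$\#\{\beta\in\Gamma_0:\ d(o,\beta o)\le R,\ \ d_Y(F(o),\beta F(o))>\alpha R\}=O(e^{(1-c)R}).$$

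*Proof.* Write $\alpha=\Lambda+5\epsilon$. Fix $T>\max(4,4L/\epsilon)$ with $a(T)<(\Lambda+\epsilon)T$.

*Step 1: an operator bound.* Give $S$ its normalized area. For small $s\ge0$, define an operator on $L^2(S)$ by
$$P_sf(x)=\int_{T^1_xS}e^{sD_T(v)}f(c_v(T))\,dv,$$
where $dv$ is the uniform probability measure. The involution $v\mapsto-\dot c_v(T)$ preserves $\nu$ and $D_T$, so $P_s$ is self-adjoint. Since $0\le D_T\le LT$, we have
$$\|P_s-P_0\|=O(s),\qquad\langle P_s1,1\rangle=1+s\,a(T)+O(s^2).$$

The circle average $P_0$ is a function of the Laplacian (see [I]). At the spectral value $z(1-z)$, this function equals
$$\frac1{2\pi}\int_0^{2\pi}(\cosh T+\sinh T\cos\phi)^{-z}\,d\phi.$$
For real $z$ the integral is strictly convex and equals $1$ at $z=0$ and $z=1$. For complex $z$ its modulus is at most its value at $\operatorname{Re}z$. On a finite-area surface, $0$ is a simple and isolated point of the Laplace spectrum. Hence $P_0$ has norm $q<1$ on the orthogonal complement of the constants.

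Write $f=f_0+f_1$, with $f_0$ constant and $f_1$ of mean zero. Then
$$|\langle P_sf,f\rangle|\le\big(1+s\,a(T)+O(s^2)\big)|f_0|^2+O(s)|f_0|\,\|f_1\|+\big(q+O(s)\big)\|f_1\|^2.$$
The middle term is at most $O(s^2)|f_0|^2+\frac{1-q}2\|f_1\|^2$. Thus $\|P_s\|\le1+s\,a(T)+O(s^2)$. We can therefore fix $s>0$ with
$$\|P_s\|\le e^{s(\Lambda+\epsilon)T}.$$

*Step 2: a random walk.* Choose $X_0$ uniformly in a fundamental domain for $\Gamma_0$. Choose $X_{k+1}$ uniformly on the circle of radius $T$ about $X_k$. By the triangle inequality,
$$\mathbb E\,e^{s\,d_Y(F(X_0),F(X_k))}\le\langle P_s^k1,1\rangle\le e^{s(\Lambda+\epsilon)kT}.$$
Markov's inequality gives
$$\mathbb P\big[d_Y(F(X_0),F(X_k))>(\Lambda+2\epsilon)kT\big]\le e^{-s\epsilon kT}.\tag{4.2}$$

*Step 3: from the walk to geodesics.* Write $X_k=c_v(\tau)$, where $v$ is based at $X_0$ and $\tau=d(X_0,X_k)\le kT$. By rotational symmetry, $v$ has law $\nu$ and is independent of $\tau$.

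The function $-\log\operatorname{Im}z$ is $1$-Lipschitz and has Laplacian $1$. By (4.1), its expected increase at each step is at least $T-2$. So $\mathbb E(kT-\tau)\le2k$, and $\tau\ge kT-4k$ with probability at least $1/2$. On that event,
$$d_Y(F(X_0),F(X_k))=D_\tau(v)\ge D_{kT}(v)-4kL\ge D_{kT}(v)-\epsilon kT.$$
By independence and (4.2),
$$\nu\{D_{kT}>(\Lambda+3\epsilon)kT\}\le2e^{-s\epsilon kT}.$$
Put $c=\min(s\epsilon,1/2)$. Since $D_t$ is $L$-Lipschitz in $t$, it follows that
$$\nu\{D_t>(\Lambda+4\epsilon)t\}=O(e^{-ct})\qquad(t\ge0).\tag{4.3}$$

*Step 4: counting.* Let $U$ be a disc about $o$, of radius at most $1$, that embeds in $S$. Let $\beta$ be one of the elements being counted, and let $(x,x')\in U\times\beta U$. Then $d(x,x')\le R+2$. For large $R$ we also have
$$d_Y(F(x),F(x'))>\alpha R-2L\ge(\Lambda+4\epsilon)\,d(x,x').$$
The sets $U\times\beta U$ are disjoint and have the same positive volume. In polar coordinates about $x$, (4.3) bounds their total volume by a constant times
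$$\int_0^{R+2}e^{-ct}\sinh t\,dt=O(e^{(1-c)R}).\qquad∎$$

### 4.3. Proof of B(1)

Fix $\alpha$ with $\Lambda<\alpha<1$. Every closed geodesic of $\Gamma\backslash\mathbb H$ meets a fixed compact set, since none is contained in a cusp neighbourhood. So each length at most $\ell$ is realized by a hyperbolic $\gamma\in\Gamma$ with $d(o,\gamma o)\le\ell+O(1)$.

For each right coset of $\Gamma_0$ in $\Gamma$ that contains a hyperbolic element, fix a hyperbolic representative $\gamma_0$. Write $\gamma=\beta\gamma_0$ with $\beta\in\Gamma_0$. Then $d(o,\beta o)\le R$, where $R=\ell+O(1)$. Put
$$u_j=d\big(F_j(o),\rho_j(\beta)F_j(o)\big)\qquad(2\le j\le r).$$
By Proposition 4.1, the elements with $\sum u_j>\alpha R$ contribute $O(e^{(1-c)\ell})$ lengths.

For the remaining elements, choose lifts to $\mathrm{SL}_2(\mathbb R)$. By Cayley–Hamilton,
$$\xi:=\operatorname{tr}(\beta\gamma_0)\operatorname{tr}(\gamma_0)=\operatorname{tr}(\beta\gamma_0^2)+\operatorname{tr}\beta.$$
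Both $\beta\gamma_0^2$ and $\beta$ lie in $\Gamma^{(2)}$, so $\xi\in\mathcal O_K$. Their translation lengths under $\rho_j$ are at most $u_j+O(1)$. By (2.2),
$$\xi=O(e^{\ell/2}),\qquad\sigma_j(\xi)=O(e^{u_j/2})\quad(2\le j\le r),\qquad|\sigma_j(\xi)|\le4\quad(j>r).$$

There are $O(\ell^{r-1})$ possibilities for the integer parts of the $u_j$. For each of them, the box bound leaves $O(e^{(1+\alpha)\ell/2})$ values of $\xi$. Since $\operatorname{tr}\gamma_0\ne0$, the pair $(\gamma_0,\xi)$ determines $\ell(\gamma)$. Therefore
$$N'(\ell)=O\big(e^{(1-c)\ell}+\ell^{r-1}e^{(1+\alpha)\ell/2}\big).$$
Hence $\mu(\Gamma)\ge\min\{c,(1-\alpha)/2\}>0$. ∎

### 4.4. Proof of B(2)

By the Schwarz–Pick lemma, each component $F_j$ of a modular embedding is $1$-Lipschitz. So we may use the modular embedding to compute $\Lambda$. For $x\in\mathbb H$, put
$$f_x(z)=2\log\cosh\tfrac12d\big(F_j(x),F_j(z)\big).$$
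This differs from $d(F_j(x),F_j(z))$ by at most $2$. In the disc model centred at $F_j(x)$, it equals $-\log(1-|F_j|^2)$. Direct differentiation gives $\nabla^2f_x=|DF_j|^2$, which is $\Gamma_0$-invariant and independent of $x$.

Apply (4.1) to $f_x$ and average over $x\in S$. By invariance of $\nu$, the average of $\int_{B(x,\tau)}|DF_j|^2$ is $\lambda_j$ times the area of the ball. Hence
$$\int_{T^1S}d\big(F_j(c_v(0)),F_j(c_v(t))\big)\,d\nu=2\lambda_j\log\cosh(t/2)+O(1)=\lambda_jt+O(1).$$
Summing over $j$ gives $\Lambda=\sum\lambda_j$.

If $\lambda_j=1$, then $F_j$ is an isometry by Schwarz–Pick. It conjugates $\rho_1$ to $\rho_j$, so $\sigma_j$ fixes $(\operatorname{tr}\gamma)^2$ for all $\gamma\in\Gamma_0$. These numbers generate $K$, which contradicts $j\ne1$. ∎

## 5. Proof of Corollary C

The triangle group $(2,b,c)$ is semi-arithmetic, with invariant trace field $K=\mathbb Q(\cos\frac{2\pi}b,\cos\frac{2\pi}c)$ [T]. The embeddings of $K$ correspond to the distinct pairs
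$$(x,y)=\big(\|k/b\|,\|k/c\|\big).$$
Here $\|\cdot\|$ is the distance to $\mathbb Z$, the integer $k$ is coprime to the finite numbers among $b,c$, and $k/\infty=0$.

The group has generators $g,h$ with
$$(\operatorname{tr}g,\operatorname{tr}h,\operatorname{tr}gh)=(2\cos\tfrac\pi b,\,2\cos\tfrac\pi c,\,0),$$
and every trace is an integer polynomial in these three numbers. An extension of the embedding $(x,y)$ sends this triple to $(\pm2\cos\pi x,\pm2\cos\pi y,0)$. The signs do not affect $\Gamma^{(2)}$. So the conjugate character is that of the rotation group of a triangle with angles $\pi/2,\pi x,\pi y$.

The case $x+y=1/2$ cannot occur, since it would give $\operatorname{tr}[g,h]=2$. If $x+y>1/2$, the triangle is spherical and the place is ramified. If $x+y<1/2$, the triangle is hyperbolic and the place is split.

In the split case, take the Riemann map from the original triangle to the new one, matching vertices. By Schwarz reflection it extends to an equivariant holomorphic map $\mathbb H\to\mathbb H$. This is the modular embedding of Cohen and Wolfart [CW]. Since $|DF_j|^2$ is the Jacobian, its mean is the ratio of the areas of the two triangles:
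$$\lambda_{(x,y)}=\frac{1/2-x-y}{1/2-1/b-1/c}.$$

The table lists all split places, with the identity first. A place is recorded as $(bx,cy)$, or as $bx$ when $c=\infty$. The third column gives $1/2-x-y$ up to a common factor in each row.

| Group | Split places | Areas | $r$ | $\Lambda$ |
|---|---|---|---|---|
| $(2,7,\infty)$ | 1, 2, 3 | 5, 3, 1 | 3 | $4/5$ |
| $(2,9,\infty)$ | 1, 2, 4 | 7, 5, 1 | 3 | $6/7$ |
| $(2,18,\infty)$ | 1, 5, 7 | 8, 4, 2 | 3 | $3/4$ |
| $(2,3,19)$ | (1,1), (1,2), (1,3) | 13, 7, 1 | 3 | $8/13$ |
| $(2,5,11)$ | (1,1), (1,2), (1,3), (2,1) | 23, 13, 3, 1 | 4 | $17/23$ |
| $(2,9,27)$ | (1,1), (2,2), (2,7), (1,8), (1,10) | 19, 11, 1, 5, 1 | 5 | $18/19$ |
| $(2,18,27)$ | (1,1), (5,5), (1,10), (1,8), (5,4), (7,2) | 22, 2, 4, 8, 4, 2 | 6 | $10/11$ |

In every row $\Lambda<1$, so Theorem B applies. ∎

## 6. Proof of Theorem D

Put
$$G(x,y)=\begin{pmatrix}1&-x&0&-\frac12\\-x&1&-\frac12&0\\0&-\frac12&1&-y\\-\frac12&0&-y&1\end{pmatrix},\qquad a=\cos\frac\pi5,\quad a'=\cos\frac{2\pi}5,\quad b=\cos\frac\pi4.$$
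The Gram matrix of $T_8$ is $G=G(a,b)$. It is defined over $k=\mathbb Q(\sqrt2,\sqrt5)$.

When $y^2=1/2$, the lower right $3\times3$ block is positive definite, and
$$\det G(x,y)=\tfrac1{16}-\tfrac12x(x+y).$$
It follows that the Galois conjugates $G(a,-b)$ and $G(-a',b)$ are positive definite, and so is $G(0,b)$. The remaining conjugate $G(-a',-b)$ has signature $(3,1)$. Changing the signs of the two middle basis vectors turns it into $G'=G(a',b)$. Write $\gamma\mapsto\gamma'$ for the corresponding conjugate representation of the reflection group.

*Step 1: the conjugate representation contracts lengths.* The key identity is
$$G'=\frac{a'}a\,G+\Big(1-\frac{a'}a\Big)G(0,b),\qquad0<\frac{a'}a<1.\tag{6.1}$$

Let $\Omega\subset\mathbb{RP}^3$ be the set of $[z]$ such that $G$ is positive definite on the hyperplane $\{w:\sum z_iw_i=0\}$. Define $\Omega'$ in the same way from $G'$. With their Hilbert metrics, these ellipsoids are the Klein models for the two representations. In both, the $i$-th generator is the reflection in the plane $z_i=0$. The tetrahedron is $T_8=\{[z]:\text{all }z_i\ge0\}\subset\Omega$.

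If $G$ is positive semidefinite on a hyperplane, then $G'$ is positive definite on it, by (6.1). Hence $\overline\Omega\subset\Omega'$. The Hilbert norm of every nonzero tangent vector to $\Omega$ is therefore strictly smaller for $\Omega'$ than for $\Omega$. On the compact set $T_8$, the ratio is at most some $\kappa<1$.

Define $f:\Omega\to\Omega'$ by $f(\gamma z)=\gamma'z$ for $z\in T_8$. This is well defined, because the stabilizer of $z$ is generated by the reflections in the faces containing $z$. The map $f$ is continuous, equivariant and $\kappa$-Lipschitz on every chamber. So it is $\kappa$-Lipschitz, and
$$\ell(\gamma')\le\kappa\,\ell(\gamma).\tag{6.2}$$

*Step 2: counting traces.* Consider the Clifford algebra over $k$ with generators $e_1,\dots,e_4$ and relations $e_ie_j+e_je_i=2G_{ij}$. Its even part is a quaternion algebra over $E=k(\sqrt{\det G})$.

An orientation-preserving $\gamma$ lifts to an even product of the $e_i$, of norm one. Since $e_i^2=1$ and $2G_{ij}\in\mathcal O_k$, these products lie in a subring that is a finitely generated $\mathcal O_k$-module. So the reduced trace $\xi$ of the lift belongs to $\mathcal O_E$.

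Over each of the two definite places of $k$, the field $E$ has two real places. There $|\xi|\le2$, because $\mathrm{Spin}(4)=\mathrm{SU}(2)\times\mathrm{SU}(2)$. Over each of the two indefinite places, $E$ has one complex place. There $\xi$ becomes the trace in $\mathrm{SL}_2(\mathbb C)$ of a lift of $\gamma$ or of $\gamma'$, respectively.

If $\ell(\gamma)\le\ell$, then by (6.2) these two complex numbers have moduli at most $2e^{\ell/2}$ and $2e^{\kappa\ell/2}$. The box bound in $\mathbb C^2\times\mathbb R^4$ leaves $O(e^{(1+\kappa)\ell})$ values of $\xi$. Since $\xi$ determines the length of $\gamma$,
$$N'(\ell)=O(e^{(1+\kappa)\ell}).$$
The prime geodesic theorem for cocompact Kleinian groups gives $N(\ell)\gg e^{2\ell}/\ell$ [EGM, Ch. 5]. Therefore $\mu\ge1-\kappa>0$. ∎

## 7. What remains open

We do not decide whether EGMM can hold when $\Lambda\ge1$. The Hecke group $(2,14,\infty)$, with $r=3$ and $\Lambda=1$, is a borderline case. The proof of Theorem A needs a cocompact ambient lattice, so it does not cover $A=M_2(K)$.
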